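\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Eigenvalue counting for oscillating potentials]{A short proof of the
eigenvalue asymptotics for Schr\"odinger operators with oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential which behaves like $\lambda|x|^{\alpha-2}\sin|x|^\alpha$ at infinity
has, up to a bounded error, the same eigenvalue counting function as an
attractive inverse-square tail with coupling $\lambda^2/(2\alpha^2)$. This
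analogue of the Kirsch--Simon formula is due to Read.

We give a short variational proof of Read's theorem in its full generality. A
change of variables compares each partial wave with a constant potential on an
interval, for which the eigenvalues are explicit.
\end{abstract}

\maketitle

\section{Introduction}

Whether the negative eigenvalues of a Schr\"odinger operator $-\Delta-V$ in
$L^2(\R^d)$ accumulate at zero depends on the tail of the real potential $V$.
Among regularly decaying potentials the borderline is the Hardy weight
$(d-2)^2/(4|x|^2)$, see e.g.\ \cite{FLW}. For $E\geq0$, let $N_E(V)$ be the total
multiplicity of the spectrum in $(-\infty,-E)$. If $V$ is bounded and equals
$\gamma|x|^{-2}$ at infinity up to a sufficiently small error, then
\begin{equation}\label{eqn:KS}
    N_E(V)=\frac{\abs{\ln E}}{2\pi}\sum_{k}
    \sqrt{\Big(\gamma-\frac{(d-2)^2}{4}-\Lambda_k\Big)_+}+O(1)
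    \quad\text{as }E\downarrow0.
\end{equation}
Here $\Lambda_k\geq 0$ are the eigenvalues of $-\Delta_{\Sph^{d-1}}$, repeated
according to multiplicity (for $d=1$ there are two, both zero). The leading term
was found by Kirsch and Simon \cite{KS}, and the bounded remainder by Hassell and
Marshall \cite{HM}.

Oscillation allows much larger potentials to be borderline. By the work of
Willett \cite{Willett} and Wong \cite{Wong}, the potential $\lambda x^{-1}\sin x$
on the half-line has finitely many negative eigenvalues precisely when
$|\lambda|\leq1/\sqrt2$. Raikov \cite{Raikov} obtained the leading term of
$N_E(V)$ for a class of almost periodic functions multiplied by a factor of order
$|x|^{-1}$. Our purpose is to give a simple proof of the following theorem of
Read \cite[Theorem 1]{Read}.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $\alpha>0$ and $\lambda\in\R$. Suppose that
$V\in L^\infty_{\mathrm{loc}}(\R^d)$ is real and
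\begin{equation}\label{eqn:pot}
    V(x)=\lambda|x|^{\alpha-2}\sin|x|^\alpha+o\big((|x|\ln|x|)^{-2}\big)
    \quad\text{as }|x|\to\infty.
\end{equation}
Then, as $E\downarrow0$,
\begin{equation}\label{eqn:main}
    N_E(V)=\frac{\abs{\ln E}}{2\pi}\sum_{k}\sqrt{(\eta_k)_+}+O(1),
    \qquad
    \eta_k\coloneqq\frac{\lambda^2}{2\alpha^2}-\frac{(d-2)^2}{4}-\Lambda_k.
\end{equation}
In particular, $N_0(V)<\infty$ whenever $|\lambda|\leq\alpha|d-2|/\sqrt2$.
\end{theorem}

The proof in \cite{Read} decouples a ball from its exterior by Robin boundary
conditions. It removes the oscillation by two successive ground state
representations, an idea which goes back to Combescure and Ginibre \cite{CG,C}
and also appears in \cite{Raikov}. The partial waves with $\eta_k\leq0$ are then
controlled by a weighted Hardy inequality with a boundary term, derived from
\cite{KL}. The others are counted as in \cite{HM}, with the Sturm oscillation
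theorem and Pr\"ufer variables.

We keep from these works the separation of variables, the coordinate $t=\ln|x|$
and the idea of factoring out an approximate ground state. The four steps just
described are replaced by one comparison with a constant potential. The
comparison principle is classical, and our contribution is the choice of the
functions to which it is applied. A single explicit factor $e^U$ removes the
oscillation. A further factor $e^h$, with $h$ small and of bounded integral,
multiplies the resulting potential by about $1+4h$. This absorbs both the error
in \eqref{eqn:pot} and the energy $E$, but changes the length of the comparison
interval, and hence the count, only by $O(1)$. The only spectral theory we use is
the variational principle and the Dirichlet spectrum of an interval. In
particular, we do not assume \eqref{eqn:KS}.

Section \ref{sec:liouville} contains the comparison principle. In Section
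\ref{sec:groundstate} we pass to one dimension and write down $U$, and in Section
\ref{sec:proof} we choose $h$ and prove the theorem.

\section{Liouville's transformation and the negative spectrum}
\label{sec:liouville}

The \emph{index} of a quadratic form is the supremum of the dimensions of the
subspaces on which it is negative definite. For a real
$Q\in L^\infty_{\mathrm{loc}}(\R)$ and an open interval $I$, let $n(Q,I)$ be the
index of
\[
    \int_I\big(|v'|^2-Q|v|^2\big)\dd t,\qquad v\in C_0^\infty(I).
\]
This number is nondecreasing in $Q$ and in $I$. By approximation, it does not
change if we admit all compactly supported $v\in H^1(\R)$ which vanish outside
$I$. Since vanishing at a point is one linear condition, cutting $I$ into two
intervals $I_1$ and $I_2$ gives
\begin{equation}\label{eqn:cut}
    n(Q,I)\leq n(Q,I_1)+n(Q,I_2)+1.
\end{equation}

The following lemma is Liouville's transformation (see e.g.\
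\cite[Chapter XI]{Hartman}), written for quadratic forms. Part (a) is the
familiar Riccati criterion \cite{Wintner}. Parts (b) and (c) are one-sided
versions of Milne's quantisation rule \cite{Milne}.

\begin{lemma}\label{lem:count}
For a real $F\in C^\infty(I)$ put
\[
    Q^F\coloneqq e^{4F}\big(Q+F''+(F')^2\big),\qquad
    \ell\coloneqq\int_Ie^{-2F}\dd t,
\]
and let $\eta>0$ be a constant.
\begin{enumerate}
    \item[(a)] If $Q^F\leq0$ on $I$, then $n(Q,I)=0$.
    \item[(b)] If $Q^F\leq\eta$ on $I$ and $\ell<\infty$, then
    $n(Q,I)\leq\sqrt\eta\,\ell/\pi$.
    \item[(c)] If $Q^F\geq\eta$ on $I$ and $\ell<\infty$, then
    $n(Q,I)\geq\sqrt\eta\,\ell/\pi-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A primitive $s(t)$ of $e^{-2F}$ maps $I$ onto an interval $J$ of length $\ell$,
and $v(t)=e^{F(t)}w(s(t))$ defines a linear bijection between $C_0^\infty(I)$ and
$C_0^\infty(J)$. Integrating by parts and using $v'-F'v=e^{-F}w'(s)$, we find
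\begin{align*}
    \int_I\big(|v'|^2-Q|v|^2\big)\dd t
    &=\int_I\Big(|v'-F'v|^2-\big(Q+F''+(F')^2\big)|v|^2\Big)\dd t\\
    &=\int_J\big(|w'|^2-Q^F(t(s))\,|w|^2\big)\dd s.
\end{align*}
This proves (a). If $\ell<\infty$, the Dirichlet eigenvalues of $J$ are
$(\pi j/\ell)^2$, $j\geq1$. Hence $n(\eta,J)$ lies between
$\sqrt\eta\,\ell/\pi-1$ and $\sqrt\eta\,\ell/\pi$, which gives (b) and (c).
\end{proof}

\section{An approximate ground state}\label{sec:groundstate}

From now on $V$ is as in Theorem \ref{thm:main} and $a\coloneqq\lambda/\alpha$.
As $V$ may be unbounded, we first define the operator. Take a smooth vector field
$A$ on $\R^d$ which equals $a|x|^{-2}\cos(|x|^\alpha)\,x$ for $|x|\geq1$. Both
$A$ and $V+\operatorname{div}A$ are bounded, so integration by parts gives
\[
    \abs{\int_{\R^d}V|u|^2\dd x}
    \leq C\norm{u}_2\big(\norm{u}_2+\norm{\nabla u}_2\big),
    \qquad u\in C_0^\infty(\R^d).
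\]
Thus $\int(|\nabla u|^2-V|u|^2)\dd x$ extends to a closed, lower semibounded form
$q$ on $H^1(\R^d)$, which defines $-\Delta-V$. By the variational principle,
$N_E(V)$ is the index of $q[u]+E\norm{u}_2^2$ on any dense subspace of
$H^1(\R^d)$.

In particular $N_E(V)$ is monotone in $V$. The essential infimum and supremum of
$V$ over the spheres $|x|=r$ are locally bounded and satisfy \eqref{eqn:pot}. We
may therefore assume that $V=V(r)$ is radial.

Let $Y_k$ be orthonormal spherical harmonics with eigenvalues $\Lambda_k$, and
consider the finite sums
\[
    u(r\omega)=r^{1-d/2}\sum_kv_k(\ln r)Y_k(\omega),\qquad v_k\in C_0^\infty(\R).
\]
They have the same closure in $H^1(\R^d)$ as $C_0^\infty(\R^d\setminus\{0\})$.
This closure is the whole space if $d\geq2$, and has codimension one if $d=1$.
With $t=\ln r$ we have
$q[u]+E\norm{u}_2^2=\sum_k\int_\R(|v_k'|^2-Q_k|v_k|^2)\dd t$, where
\[
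    Q_k(t)\coloneqq e^{2t}V(e^t)-\frac{(d-2)^2}{4}-\Lambda_k-Ee^{2t}.
\]
Since the index is additive over direct sums,
\begin{equation}\label{eqn:sum}
    \sum_kn(Q_k,\R)\leq N_E(V)\leq\sum_kn(Q_k,\R)+1.
\end{equation}

The oscillation of $Q_k$ is dealt with entirely by the next lemma. It says that
$e^U$ is an approximate ground state of
$-\mathrm{d}^2/\mathrm{d}t^2-e^{2t}V(e^t)$ near $+\infty$, with energy $-a^2/2$.

\begin{lemma}\label{lem:U}
There is a real $U\in C^\infty(\R)$ such that $U'$ and
\[
    \rho(t)\coloneqq e^{2t}V(e^t)+U''(t)+U'(t)^2-\frac{a^2}{2}
\]
are bounded on $\R$, and both $U$ and $\rho$ are $o(t^{-2})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Write $z=e^{\alpha t}$. By assumption, $e^{2t}V(e^t)-\lambda z\sin z$ is bounded
on $\R$ and is $o(t^{-2})$ as $t\to+\infty$. Put
\[
    W\coloneqq a\cos z-b,\qquad b\coloneqq\frac{a^2}{4\alpha}\,\frac{\sin2z}{z}.
\]
These functions of $t$ are bounded, and $b=O(e^{-\alpha t})$. From $z'=\alpha z$
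we get $b'=\frac{a^2}{2}\cos2z-\alpha b$, and therefore
\[
    \lambda z\sin z+W'+W^2-\frac{a^2}{2}=b\,(\alpha-2a\cos z+b).
\]
So $\rho$ has the stated properties whenever $U'=W$. We take
\[
    U(t)\coloneqq-\int_t^\infty W\dd\tau
    =-\frac a\alpha\int_z^\infty\frac{\cos y}{y}\dd y+\int_t^\infty b\dd\tau,
\]
which is $O(e^{-\alpha t})$ by an integration by parts in $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now apply Lemma \ref{lem:count} with $F$ a perturbation of $U$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<E<1$ and $L\coloneqq\frac12\abs{\ln E}$, so that $Ee^{2t}=e^{2(t-L)}$. For
any smooth real $h$, the definitions of $\rho$ and $\eta_k$ give
\begin{equation}\label{eqn:key}
    Q_k^{U+h}=e^{4U+4h}\Big(\eta_k+\rho-e^{2(t-L)}+h''+2U'h'+(h')^2\Big).
\end{equation}
If $\eta_k\leq-\norm{\rho}_\infty$, then Lemma \ref{lem:count}(a) with $h=0$
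shows that $n(Q_k,\R)=0$ for every $E$. This leaves finitely many $k$. By
\eqref{eqn:sum}, it suffices to fix one of them, drop the subscript, and prove
that
\begin{equation}\label{eqn:goal}
    n(Q,\R)=\sqrt{\eta_+}\,L/\pi+O(1)\quad\text{as }L\to\infty.
\end{equation}
Below, $T\geq1$ is a large constant which does not depend on $L$.

\smallskip
\emph{Upper bound.} We cut $\R$ at $T$ and $L+T$. If
$e^{2T}\geq\eta+\norm{\rho}_\infty$, then $n(Q,(L+T,\infty))=0$, again by taking
$h=0$. On $(-\infty,T)$ we have $Q\leq C_Te^{2t}$, because $V$ is locally
bounded. There we take $F=\ln(1+T-t)$, for which $F''+(F')^2=0$ and $\ell=1$. As
$Q^F\leq C_T(1+T-t)^4e^{2t}$ is bounded above independently of $L$, Lemma
\ref{lem:count}(b) gives $n(Q,(-\infty,T))=O(1)$. By \eqref{eqn:cut},
\[
    n(Q,\R)\leq n(Q,I)+O(1),\qquad I\coloneqq(T,L+T).
\]
To bound $n(Q,I)$ we discard the negative term $-e^{2(t-L)}$ in \eqref{eqn:key},
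so that the estimates which follow are independent of $L$.

If $\eta\leq0$, choose $h$ with $h'=e^{-2U}/(2t)$. (This adapts the function
$e^h=\sqrt t$ from the usual proof of Hardy's inequality.) Then, as $t\to\infty$,
\[
    \rho+h''+2U'h'+(h')^2=\rho-\frac{e^{-2U}}{2t^2}+\frac{e^{-4U}}{4t^2}
    =-\frac1{4t^2}+o(t^{-2}).
\]
Thus $Q^{U+h}\leq0$ on $I$ if $T$ is large, and $n(Q,I)=0$ by Lemma
\ref{lem:count}(a).

If $\eta>0$, choose $h=-t^{-2}$. Since $U'$ is bounded and $U$, $\rho$, $h'$,
$h''$ are all $o(t^{-2})$,
\[
    Q^{U+h}\leq\big(1-4t^{-2}+o(t^{-2})\big)\big(\eta+o(t^{-2})\big)\leq\eta
    \quad\text{on }I
\]
if $T$ is large. Moreover $\ell=\int_I(1+O(t^{-2}))\dd t=L+O(1)$. Lemma
\ref{lem:count}(b) gives $n(Q,I)\leq\sqrt\eta\,L/\pi+O(1)$.

\smallskip
\emph{Lower bound.} We may assume that $\eta>0$. For $L>2T$, choose
\[
    h=t^{-2}+(L-t)^{-2}\quad\text{on }I'\coloneqq(T,L-T).
\]
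On this interval $h\leq2/T^2$, $|h'|\leq2h/T$ and $|h''|\leq6h/T^2$. Furthermore,
$U$ and $\rho$ are $o(t^{-2})$ as $t\to\infty$, and $e^{2(t-L)}=o((L-t)^{-2})$ as
$L-t\to\infty$. Hence each of $U$, $\rho$, $e^{2(t-L)}$, $h'$ and $h''$ is $o(h)$
as $T\to\infty$, uniformly in $L>2T$ and $t\in I'$. By \eqref{eqn:key}, we can
fix $T$ so large that
\[
    Q^{U+h}=\big(1+4h+o(h)\big)\big(\eta+o(h)\big)\geq\eta\quad\text{on }I'
\]
for all $L>2T$. Since $\int_{I'}h\dd t\leq2/T$, we have
$\ell=\int_{I'}(1+O(h))\dd t=L+O(1)$. Lemma \ref{lem:count}(c) gives
\[
    n(Q,\R)\geq n(Q,I')\geq\sqrt\eta\,L/\pi+O(1).
\]
This proves \eqref{eqn:goal}, and with it \eqref{eqn:main}. In particular
$N_E(V)$ is finite for every $E>0$, so the negative spectrum is discrete.

Finally, if $|\lambda|\leq\alpha|d-2|/\sqrt2$, then $\eta_k\leq0$ for all $k$,
and $N_0(V)=\lim_{E\downarrow0}N_E(V)$ is finite by \eqref{eqn:main}.
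\end{proof}

\begin{remark}
If a term $\gamma|x|^{-2}$ with $\gamma\in\R$ is added to the right side of
\eqref{eqn:pot}, then Lemma \ref{lem:U} holds with the same $U$ and with
$a^2/2+\gamma$ in place of $a^2/2$. The proof then gives \eqref{eqn:main} with
$\eta_k+\gamma$ in place of $\eta_k$. The case $\lambda=0$ is \eqref{eqn:KS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C}
M.~Combescure, \emph{Spectral and scattering theory for a class of strongly
oscillating potentials}, Comm. Math. Phys. \textbf{73} (1980), 43--62.

\bibitem{CG}
M.~Combescure and J.~Ginibre, \emph{Spectral and scattering theory for the
Schr\"odinger operator with strongly oscillating potentials}, Ann. Inst. H.
Poincar\'e Sect. A \textbf{24} (1976), 17--30.

\bibitem{FLW}
R.~L. Frank, A.~Laptev and T.~Weidl, \emph{Schr\"odinger Operators: Eigenvalues
and Lieb--Thirring Inequalities}, Cambridge University Press, 2022.

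\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HM}
A.~Hassell and S.~Marshall, \emph{Eigenvalues of Schr\"odinger operators with
potential asymptotically homogeneous of degree $-2$}, Trans. Amer. Math. Soc.
\textbf{360} (2008), 4145--4167; arXiv:math/0510617.

\bibitem{KS}
W.~Kirsch and B.~Simon, \emph{Corrections to the classical behavior of the number
of bound states of Schr\"odinger operators}, Ann. Physics \textbf{183} (1988),
122--130.

\bibitem{KL}
H.~Kova\v{r}\'{\i}k and A.~Laptev, \emph{Hardy inequalities for Robin
Laplacians}, J. Funct. Anal. \textbf{262} (2012), 4972--4985.

\bibitem{Milne}
W.~E. Milne, \emph{The numerical determination of characteristic numbers}, Phys.
Rev. \textbf{35} (1930), 863--867.

\bibitem{Raikov}
G.~Raikov, \emph{Discrete spectrum for Schr\"odinger operators with oscillating
decaying potentials}, J. Math. Anal. Appl. \textbf{438} (2016), 551--564;
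arXiv:1501.06865.

\bibitem{Read}
L.~Read, \emph{Negative spectrum of Schr\"odinger operators with rapidly
oscillating potentials}, Ann. Henri Poincar\'e \textbf{26} (2025), 81--97;
arXiv:2309.06434.

\bibitem{Willett}
D.~Willett, \emph{On the oscillatory behavior of the solutions of second order
linear differential equations}, Ann. Polon. Math. \textbf{21} (1969), 175--194.

\bibitem{Wintner}
A.~Wintner, \emph{On the non-existence of conjugate points}, Amer. J. Math.
\textbf{73} (1951), 368--380.

\bibitem{Wong}
J.~S.~W. Wong, \emph{Oscillation and nonoscillation of solutions of second order
linear differential equations with integrable coefficients}, Trans. Amer. Math.
Soc. \textbf{144} (1969), 197--215.

\end{thebibliography}

\end{document}
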